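\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\fm{\mathfrak{m}}
\def\D{\Delta}
\def\Om{\Omega}
\def\de{\partial}
\def\KR{\mathrm{KR}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}

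\title{Recognizing double points from their links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Fernex and Tu attached to a normal isolated singularity a deformation
class of CR structures on its link, and conjectured that it detects smooth
points. We show that it also recognizes many singular points. In every
dimension $n\ge3$, it determines each simple singularity, up to isomorphism,
among all normal isolated singularities. For a weighted homogeneous double
point $z^2+g$, with $g$ of multiplicity at least three, we prove a Torelli
theorem: outside the Calabi--Yau case, the singularities in its class are
exactly the hypersurfaces with the same weights. The algebraic ingredient is
that a graded limit of double points with a normal isolated singularity is
again a double point. The corresponding statements for triple points are false.
\end{abstract}

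\maketitle

\section{Introduction}

Let $X\subset\C^N$ be a complex analytic variety of dimension $n$ with a
normal isolated singularity at the origin, possibly a smooth point. Its
\emph{link} $L_X$ is the intersection of $X$ with a small sphere. Mumford
proved that the topology of $L_X$ detects smoothness if $n=2$ \cite{Mum61},
and McLean proved that its contact structure does so if $n=3$ \cite{McL16}.
De Fernex and Tu extended the latter result to all dimensions under a
reducedness assumption on the normalized blow-up \cite{dFT}.

In the same paper they introduced a finer invariant. The CR structure of the
link depends on the embedding and on the radius, but its class modulo
deformations that preserve the Kohn--Rossi numbers does not. This is the
\emph{cohomological CR deformation equivalence class} of the link, which we
call the \emph{CR class} of $X$ (see Definition~\ref{d:class}). They
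conjectured that only smooth points have the CR class of the round sphere.
This is the first case of a Torelli problem.

\begin{question}
Which singularities can be recovered from their CR class?
\end{question}

What makes the question difficult is that the competitors are arbitrary normal
isolated singularities. A link carries no evident trace of the embedding
dimension, so one cannot assume that a singularity in the class of a
hypersurface is a hypersurface, or even a complete intersection.

By a \emph{cone} we mean the germ at the vertex of the spectrum of a finitely
generated graded algebra $R=\bigoplus_{j\ge0}R_j$ with $R_0=\C$. Its space of
first order deformations $T^1$ is graded. A \emph{double point} is a
hypersurface singularity of multiplicity two. Our first result concerns
singularities without moduli.

\begin{thm}
\label{t:simple}
Let $X$ be an isolated Gorenstein singularity of dimension $n\ge3$. Assume
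that $X$ is rigid, or that it is a cone with $T^1_0=0$. Then every normal
isolated singularity with the same CR class as $X$ is isomorphic to $X$.
\end{thm}

The theorem applies in all dimensions $n\ge 3$ to the simple singularities
$A_k$, $D_k$, $E_6$, $E_7$, $E_8$. It applies to the Brieskorn singularities
$\sum x_i^{a_i}=0$ whose exponents other than $2$ are pairwise coprime, and
hence to the classical examples whose links are exotic spheres. The case where
$X$ is smooth is the conjecture of de Fernex and Tu.

Our main result deals with singularities that do have moduli.

\begin{thm}
\label{t:Torelli}
Let $n\ge3$, and let $g\in\C[x_1,\dots,x_n]$ have an isolated critical point
of multiplicity at least three at the origin. Assume that $g$ is weighted
homogeneous of degree $1$ for positive rational weights $q_1,\dots,q_n$ with
$\sum q_i\ne\frac12$. Then a normal isolated singularity has the same CR class
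as $\{z^2+g=0\}$ if and only if it is isomorphic to $\{z^2+g'=0\}$, where $g'$
has an isolated critical point and is homogeneous of degree $1$ for the same
weights.
\end{thm}

The condition on $\sum q_i$ only excludes cones over Calabi--Yau orbifolds.
The theorem covers, for instance, all isolated weighted homogeneous compound
Du Val singularities of types $cD$ and $cE$, in every dimension $n\ge3$.

There are two steps in the proof. First we show that the $\C^*$-action cannot
be lost in a limit. This uses the topology of the Stein filling, and is
modeled on the work of Saito, Naruki and Wahl on the equality of the Milnor
and Tjurina numbers \cite{Sai71,Nar77,Wah85}. Then we show that the embedding
dimension cannot jump. This is the content of the next theorem, which needs no
cohomological hypothesis.

\begin{thm}
\label{t:limit}
Let $\cR=\bigoplus_{j\ge0}\cR_j$ be a finitely generated flat graded algebra
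over $\cR_0=\C[[s]]$. Assume that the special fiber $R=\cR/s\cR$ is normal of
dimension $n\ge2$ and is smooth away from the vertex. If the generic fiber is
a double point, then $R$ is a double point with the same weights and degree.
\end{thm}

When all weights are $1$, this is the rigidity of smooth quadrics under
projective deformations, a consequence of \cite{KO73}. In general $\Proj R$ is
an orbifold, possibly of general type, and the Riemann--Roch argument is not
available. We degenerate the ambient space along with the hypersurface, and
study the asymptotic directions of the orbits of a limiting vector field. The
idea of splitting a cone by a derivation of negative weight goes back to
Zariski and Wahl (see \cite{Wah83}).

Multiplicity two is the natural boundary for these results. A weighted form of
a construction of Mori \cite{Mor75} gives a hypersurface of multiplicity three
whose CR class contains a singularity which is not a hypersurface
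(Example~\ref{eg:triple}).

We fall short of a characterization by the contact structure alone, and we do
not know one even for the ordinary double point in arbitrary dimension. By
\cite{McL16}, that problem is related to the conjecture of Shokurov that a
point with minimal log discrepancy $n-1$ is compound Du Val (see \cite{IR13}).
For the upper bound $n$ on minimal log discrepancies, see \cite{LZ25} for
cones and the recent preprint \cite{Lan26} in general. None of these results
is used below. Earlier uses of Kohn--Rossi cohomology to recognize
singularities are found in the work on the complex Plateau problem, starting
with \cite{Yau81}.

\section{Proof of Theorem~\ref{t:limit}}

Let $O=\C[[s]]$ and $K=\C((s))$. Graded algebras are finitely generated, and
their part of degree zero is the base ring. We write $\mu_r\subset\C^*$ for
the group of $r$-th roots of unity. A homogeneous derivation $D$ of negative
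degree of a graded algebra $A$ is locally nilpotent. Recall that if $Dz=1$,
then $A=(\ker D)[z]$ is a polynomial ring over $\ker D$. Such an element $z$
is called a \emph{slice}.

Let $A$ be a graded $\C$-algebra and $\kappa\supset\C$ a field. Let
$\phi\colon A\to\kappa[\lambda]$ be a homomorphism of $\C$-algebras whose
image is not contained in $\kappa$. We think of $\phi$ as a polynomial curve,
and define its \emph{rate} by
\[
\rho=\max\Big\{\frac{\deg_\lambda\phi(h)}{j}\ \Big|\ h\in A_j,\ j>0\Big\}.
\]
The maximum is attained on any set of homogeneous generators, so $\rho$ is a
positive rational number. For $h\in A_j$, let $\phi_\infty(h)$ be the
coefficient of $\lambda^{\rho j}$ in $\phi(h)$, which is understood to be zero
if $\rho j$ is not an integer. Then $\phi_\infty$ is a $\kappa$-valued point
of $\Spec A$ other than the vertex. It is fixed by $\mu_r$, where
$r\ge1/\rho$ is the denominator of $\rho$.

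\begin{lem}
\label{l:slice}
Let $A$ be a graded domain over $\C$ and $D\ne0$ a derivation of degree
$-u<0$. Then the curve $\exp(\lambda D)\colon A\to\Frac(A)[\lambda]$ has rate
at most $1/u$. If equality holds, then $D$ has a slice in $A_u$.
\end{lem}

\begin{proof}
If $h\in A_j$, then $D^kh=0$ for $k>j/u$. If the rate is $1/u$, then $D^kh$ is
a nonzero constant for some $k\ge1$ and $h\in A_{ku}$, and a scalar multiple
of $D^{k-1}h$ is a slice.
\end{proof}

\begin{lem}
\label{l:isotropy}
Let $\cB$ be a flat graded $O$-algebra whose special fiber $B$ is smooth away
from the vertex, and whose generic fiber is generated in degrees at most $u$.
If $r>u$, then $\mu_r$ fixes no point of $\Spec B$ other than the vertex.
\end{lem}

\begin{proof}
At such a point $\Spec\cB$ would be smooth over $O$, and so would be the fixed
scheme of $\mu_r$. Then $\mu_r$ would fix a point of the generic fiber other
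than the vertex, and $r$ would divide the degree of a generator.
\end{proof}

\begin{lem}
\label{l:poly}
In the setting of Lemma~\ref{l:isotropy}, if $B$ is a domain and the generic
fiber is a polynomial ring, then $B$ is a polynomial ring.
\end{lem}

\begin{proof}
Let $x$ be a variable of the largest weight $u$. A suitable multiple
$s^k\,\de/\de x$ preserves $\cB$ and induces a nonzero derivation $D$ of $B$,
of degree $-u$. By Lemma~\ref{l:isotropy}, no polynomial curve in $\Spec B$
has rate less than $1/u$. Thus $D$ has a homogeneous slice, and $B=B'[z]$. As
$\Spec B$ is smooth at the nonzero points of the $z$-axis, $\Spec B'$ is
smooth at its vertex.
\end{proof}

The next proposition is the only place where the multiplicity matters.

\begin{prop}
\label{p:split}
Let $A$ be a normal graded domain over $\C$, let $u<e\le2u$, and let
$t\in A_e$. Assume that for $r>u$ the group $\mu_r$ fixes no point of
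$\{t=0\}$ other than the vertex. Let $D\ne0$ be a derivation of $A$ of degree
$-u$. Then either $D$ has a slice in $A_u$, or $t$ is a slice of a derivation
of degree $-e$.
\end{prop}

\begin{proof}
If a polynomial curve $\phi$ has rate $\rho<1/u$, then $\phi_\infty(t)\ne0$ by
assumption. Hence $\deg_\lambda\phi(t)=\rho e$, which is positive and less
than $2$. Therefore
\begin{equation}
\label{eq:rate}
\rho<1/u\quad\Longrightarrow\quad
\rho=1/e\ \text{ and }\ \deg_\lambda\phi(t)=1.
\end{equation}

Suppose that $D$ has no slice in $A_u$. By Lemma~\ref{l:slice}, we can apply
\eqref{eq:rate} to $\exp(\lambda D)$. We obtain that $Dt\ne0$, $D^2t=0$, and
$D^kA_j=0$ for $k>j/e$. Consider the derivation $\delta=(Dt)^{-1}D$ of
$\Frac(A)$. It has degree $-e$, and $\delta t=1$. Since
$\delta^k=(Dt)^{-k}D^k$, we also have $\delta^kA_j=0$ for $k>j/e$. It remains
to show that $\delta A\subset A$.

Suppose not. Since $A$ is normal, there is a prime divisor on $\Spec A$, with
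valuation $v$, such that
\[
c:=\max_{h,\;k\ge1}\ \frac{-v(\delta^kh)}{k}>0,
\]
where $h$ ranges over a finite set of homogeneous generators. Extend $v$ to a
finite extension of $\Frac(A)$ containing an element $\pi$ with $v(\pi)=c$.
The homomorphism
\[
h\longmapsto\sum_{k\ge0}\frac{\pi^k\,\delta^kh}{k!}\,\lambda^k
\]
sends $A$ to polynomials with coefficients in the valuation ring. By the
choice of $c$, its reduction modulo the maximal ideal is a nonconstant
polynomial curve $\phi$. The rate of $\phi$ is at most $1/e<1/u$. But
$\phi(t)$ is the reduction of $t+\pi\lambda$, which is constant. This
contradicts \eqref{eq:rate}.
\end{proof}

We now turn to the setting of the theorem. Write
\[
\cR\otimes_OK=P/(f),\qquad P=K[x_0,\dots,x_n].
\]
Let $e$ be the degree of $f$, and suppose that $x_0$ has the largest weight
$u$. The generic fiber is smooth away from the vertex, because this holds for
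the special fiber and $\Proj\cR$ is proper over $O$. In particular $x_0$
occurs in $f$. Since $f$ has no linear term and has a quadratic term, we get
$u<e\le2u$.

\begin{lem}
\label{l:ambient}
After replacing $s$ by a root, there is a graded algebra $\cA$, flat over
$O[t]$ with $\deg t=e$, such that
\begin{enumerate}
\item $\cA\otimes_OK\cong P$ and $\cA/t\cA\cong\cR$;
\item $A=\cA/s\cA$ is a nontrivial deformation of $R$ over $\C[t]$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a homogeneous presentation $\cR=O[y_1,\dots,y_m]/(g_1,\dots,g_l)$, and
lift each $y_i$ to a homogeneous element $\tilde y_i\in P$. Then
$P=K[\tilde y,f]$, and $g_j(\tilde y)=f\,h_j(\tilde y,f)$ for some polynomials
$h_j$ over $K$. Put $t=s^{-c}f$ and $\cA=O[\tilde y,t]\subset P$. For $c\gg0$
we have $g_j(\tilde y)\in t\cA$, so there is a surjection $\cR\to\cA/t\cA$. It
is injective because $\cR\to P/(f)$ is. Thus $(t,s)$ is a regular sequence and
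$\cA$ is flat over $O[t]$. This gives (1).

To achieve (2) we rescale $t$. The semi-universal deformation of $R$ is
$\C^*$-equivariant, and every equivariant deformation is induced from it by an
equivariant map \cite{Pin74,Rim80}. In homogeneous coordinates $b_i$ on $T^1$,
the map inducing $\cA$ has the form
\[
b_i=\beta_i(s)\,t^{k_i},
\]
where $\beta_i=0$ unless $b_i$ has degree $k_ie$ for an integer $k_i\ge0$.
Some $\beta_i$ with $k_i>0$ is nonzero, since otherwise $P$ would be
isomorphic to the singular ring $(P/(f))[t]$. After replacing $s$ by a root,
we may assume that $\nu=\min_{k_i>0}\ord(\beta_i)/k_i$ is an integer. Replace
$\cA$ by the deformation induced by $b_i=s^{-\nu k_i}\beta_i(s)t^{k_i}$. By
homogeneity, its equations are polynomials in $y$ and $t$ over $O$. It still
satisfies (1), and now the map inducing $A$ is nonconstant.

Write this last map as $b\equiv t^kw \pmod{t^{k+1}}$, with $k\ge1$ and
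$0\ne w\in T^1$. Then $A/t^{k+1}A$ is the lifting of the trivial deformation
$R[t]/(t^k)$ that corresponds to $w$. A trivialization of $A$ would induce an
automorphism of $R[t]/(t^k)$ which is the identity modulo $t$. Such an
automorphism is the exponential of a derivation, so it lifts to
$R[t]/(t^{k+1})$. Composing with the inverse of the lift, we would find that
$w=0$. Hence $A$ is nontrivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:limit}]
Let $\cA$ and $A$ be as in Lemma~\ref{l:ambient}. Since $A/tA=R$, the ring $A$
is a normal domain, and its singular locus meets $\{t=0\}$ at most in the
vertex. So this locus has dimension at most one.

A suitable multiple $\tilde D=s^k\,\de/\de x_0$ preserves $\cA$ and induces a
nonzero derivation $D$ of $A$, of degree $-u$. By Lemma~\ref{l:isotropy},
applied to $\cR$, the hypotheses of Proposition~\ref{p:split} hold. If $t$
were a slice, then $A\cong R[t]$ would be a trivial deformation. Therefore $D$
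has a slice $z\in A_u$. If $\tilde z\in\cA_u$ lifts $z$, then
$\tilde D\tilde z$ is a unit of $O$, and hence
\[
\cA=\cB[\tilde z],\qquad\cB=\ker\tilde D,\qquad
\cB\otimes_OK=K[x_1,\dots,x_n].
\]
Thus $A=B[z]$, where $B=\cB/s\cB$. The bound on the singular locus of $A$
shows that the domain $B$ is smooth away from its vertex. By
Lemma~\ref{l:poly}, it is a polynomial ring.

So $A$ is a polynomial ring. It has the same Hilbert series as $P$, and hence
the same weights, and $R=A/(t)$ is a hypersurface of degree $e$. The
polynomial $t$ has no linear term, since $u<e$. It has a quadratic term, since
$e\le2u$ and the $z$-axis is not contained in the singular locus of $R$.
\end{proof}

\section{CR geometry}

From now on, $n\ge3$. We first recall the invariant of \cite{dFT} and the
results on which it rests.

A compact connected strongly pseudoconvex CR manifold $M$ of dimension $2n-1$
bounds a normal Stein space $V$ with isolated singularities, which is unique
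up to isomorphism (see \cite[Section~4]{dFT}). We call $V$ the \emph{filling}
of $M$. For an isolated singular point $x\in V$ and $1\le q\le n-2$, let
\[
h^{p,q}(V,x)=\dim H^{q+1}_{\{x\}}(V,\Om^p_V)
=\dim H^q(U\setminus\{x\},\Om^p),
\]
where $U$ is a small Stein neighborhood of $x$.

\begin{thm}[\cite{Yau81}]
\label{t:Yau}
For $1\le q\le n-2$, the Kohn--Rossi cohomology of $M$ satisfies
\[
\dim H_\KR^{p,q}(M)=\sum_{x\in V}h^{p,q}(V,x).
\]
At a hypersurface singularity, $h^{p,q}$ equals the Tjurina number if
$p+q\in\{n-1,n\}$, and is zero otherwise.
\end{thm}

\begin{defi}[\cite{dFT}]
\label{d:class}
A \emph{CR family} is a strongly pseudoconvex CR manifold $\cM$ of dimension
$2n+1$ with a proper submersion onto a disk $\D$, whose fibers $M_s$ are
connected strongly pseudoconvex CR manifolds for the induced structure. As in
\cite{HLY06}, the projection is understood to be a CR map. The family is
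\emph{cohomologically rigid} if $\dim H_\KR^{p,q}(M_s)$ is independent of $s$
for all $p$ and for $1\le q\le n-2$. Two singularities \emph{have the same CR
class} if their links are joined by a finite chain of cohomologically rigid
families, in which consecutive families have a fiber in common up to CR
isomorphism.
\end{defi}

It is proved in \cite{dFT} that this relation does not depend on the choice of
the links.

\begin{thm}[\cite{HLY06}; see also \cite{dFT}]
\label{t:HLY}
Let $\cM\to\D$ be a cohomologically rigid family. Then $\cM$ is part of the
smooth boundary of a normal Stein space $\cV$. The projection extends to a
proper map $\cV\cup\cM\to\D$ which is holomorphic on $\cV$ and smooth up to
$\cM$, and the fiber $V_s$ of $\cV\to\D$ is the filling of $M_s$.
\end{thm}

In particular, $\cV\to\D$ is flat and its critical locus is finite over $\D$.
In the opposite direction, we have the following construction.

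\begin{lem}
\label{l:converse}
Let $X_s\subset\C^N$ be a flat holomorphic family of cones, for fixed weights
on $\C^N$, over a connected complex manifold. If each $X_s$ has a normal
isolated singularity and the numbers $h^{p,q}(X_s,0)$ are constant, then all
$X_s$ have the same CR class.
\end{lem}

\begin{proof}
We may assume that the base is a disk and work near $s=0$. Every sphere
centered at the origin is transverse to every $X_s$. Thus, for small
$\epsilon$,
\[
\cM=\{(x,s)\mid x\in X_s,\ |x|^2+|s|^2=\epsilon^2,\ |s|<\epsilon/2\}
\]
is a CR family of links. It is cohomologically rigid by Theorem~\ref{t:Yau}.
\end{proof}

For any isolated singularity we write $\tau=\dim T^1$. For a filling $V$, we
let $\tau(V)$ be the sum of these numbers over the singular points.

\begin{prop}
\label{p:tau}
Suppose that $M$ is joined by a chain of cohomologically rigid families to the
link of an isolated Gorenstein singularity $X$. Then the filling $V$ of $M$ is
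Gorenstein, and $\tau(V)=\tau(X)$.
\end{prop}

\begin{proof}
By Theorem~\ref{t:Yau}, we have $h^{0,q}(V,x)=0$ for all $x$ and
$1\le q\le n-2$. So $V$ is Cohen--Macaulay. The first Chern class of the
holomorphic tangent bundle vanishes for $L_X$, and hence for $M$.

Let $C$ be a collar of $M$ in $V$ whose complement $Z$ is a Stein compact set.
Then $H^i_Z(V,\mathcal F)=0$ whenever $i$ is less than the depth of the
coherent sheaf $\mathcal F$ \cite[Chapter~I]{BS76}. Taking
$\mathcal F=\cO_V$, we obtain $H^1(C,\cO_C)=0$. The canonical bundle of $C$ is
topologically trivial, and therefore it has a nowhere vanishing holomorphic
section. Taking $\mathcal F=\omega_V$, we see that this section extends to
$V$. Its divisor of zeros is compact, and hence empty. So $V$ is Gorenstein.

It follows that $\Om^{n-1}$ is isomorphic to the tangent sheaf $T$ on the
smooth locus of $V$. At an isolated singularity of depth at least three, one
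has $T^1=H^1(U\setminus\{x\},T)$ \cite{Sch71}. Thus
$\tau(V)=\dim H_\KR^{n-1,1}(M)$, which is constant along the chain.
\end{proof}

\section{Proof of Theorem~\ref{t:simple}}

Let $Z$ be a finite, possibly empty, collection of isolated singularities, and
let $\tau=\tau(Z)$. Choose a small representative of its semi-universal
deformation, with base $S\subset T^1=\C^\tau$. For $b\in S$, let $Z_b$ be the
collection of singularities of the fiber over $b$. The set
\[
\Sigma(Z)=\{b\in S\mid\tau(Z_b)=\tau\}
\]
underlies the \emph{modular stratum} of Palamodov \cite{Pal78}. We need two of
its standard properties, and include the proof.

\begin{lem}
\label{l:modular}
We have $\tau(Z_b)\le\tau$ for every $b\in S$. Moreover:
\begin{enumerate}
\item If $b\in\Sigma(Z)$, then the family over $(S,b)$ is a semi-universal
deformation of $Z_b$.
\item If $Z$ is a cone, then $\Sigma(Z)\subset T^1_0$. In particular, a
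deformation of $Z$ over a disk with constant $\tau$ is, near the center, a
flat family of cones.
\end{enumerate}
\end{lem}

\begin{proof}
By openness of versality \cite{Fle81}, the family over $(S,b)$ is a versal
deformation of $Z_b$. Its Kodaira--Spencer map $T_bS\to T^1(Z_b)$ is therefore
surjective, and $\dim T_bS\le\tau$. This gives the inequality. If equality
holds, then the map is bijective, which is (1).

If $Z$ is a cone, then we take the deformation to be $\C^*$-equivariant. The
Euler vector field of $S$ lifts to the total space, so its value at $b$ has
zero Kodaira--Spencer class. By (1), this value is zero if $b\in\Sigma(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:simple}]
Under either hypothesis we have $\Sigma(X)=\{0\}$, by Lemma~\ref{l:modular}.
Consider a family in a chain starting from $L_X$, and let $\cV\to\D$ be as in
Theorem~\ref{t:HLY}. By Proposition~\ref{p:tau}, the number $\tau(V_s)$ is
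constant. Let $G\subset\D$ be the set of $s$ such that $V_s$ has exactly one
singular point, and this point is isomorphic to $X$. If $X$ is smooth, we
require instead that $V_s$ be smooth.

Fix $s_0\in\D$, and let $Z$ be the collection of singularities of $V_{s_0}$.
Over a small disk $\D'$ around $s_0$, the family is induced near its critical
locus by a holomorphic map $\psi\colon\D'\to S$ with image in $\Sigma(Z)$.
Suppose that $\D'$ contains a point $s_1\in G$. By Lemma~\ref{l:modular}(1),
the germ of $\Sigma(Z)$ at $\psi(s_1)$ is identified with $\Sigma(X)$, which
is a point. So $\psi$ is constant near $s_1$, and hence on $\D'$. This shows
that $\D'\subset G$.

Therefore $G$ is open and closed. Since fillings are unique, we can pass from
each family of the chain to the next one. The filling of the last link is a
neighborhood of the given singularity, which is thus isomorphic to $X$.
\end{proof}

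\section{Proof of Theorem~\ref{t:Torelli}}

We fix the weights $q_1,\dots,q_n$, and give $z$ the weight $\frac12$. We say
that a singularity is \emph{of type $q$} if it is an isolated hypersurface
singularity defined by a polynomial $f$ of degree $1$ for these weights. Since
$g$ has multiplicity at least three, we have $q_i<\frac12$ for all $i$
\cite{Sai71}. Any such $f$ thus contains $z^2$, and takes the form $z^2+g'$
after completing the square. The canonical module of $\{f=0\}$ is generated in
degree
\[
a=\sum_{i=1}^nq_i-\tfrac12\ne0.
\]

The polynomials $f$ form a Zariski open subset of a vector space, and they
have the same Tjurina number. By Theorem~\ref{t:Yau} and
Lemma~\ref{l:converse}, all singularities of type $q$ have the same CR class.
This is one direction of the theorem.

For the other direction, let $\cV\to\D$ be the family of fillings associated
to a family in a chain that starts from the link of a double point. Fix a
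point of $\D$, which we call $0$. Let $N_s\subset V_s$ be the part lying in
small Milnor balls around the singular points of $V_0$, where $|s|$ is small
compared to their radii. Homology is taken with complex coefficients. By
Ehresmann's theorem we have $H_*(V_s,N_s)\cong H_*(V_0,N_0)$. The components
of $N_0$ are contractible, and $H_{n+1}(V_0)=0$ since $V_0$ is Stein. So there
is an exact sequence
\begin{equation}
\label{eq:top}
0\to H_n(N_s)\to H_n(V_s)\to H_n(V_0)\to H_{n-1}(N_s).
\end{equation}

By Proposition~\ref{p:tau} and the inequality in Lemma~\ref{l:modular}, the
total Tjurina number is constant in each ball separately. Therefore each ball
contains a singular point of $V_s$. This is also true if that number is zero,
since the center of the ball is then a rigid singularity.

\begin{lem}
\label{l:conical}
Suppose that $0$ is in the closure of the set of $s$ for which $V_s$ has
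exactly one singular point and this is a double point. Then $V_0$ has exactly
one singular point. If that point is a cone, then the family is defined near
it by weighted homogeneous polynomials $f_s$ of multiplicity two, with fixed
weights and degree, and $\dim H_n(V_s)$ is constant near $0$.
\end{lem}

\begin{proof}
The first assertion follows from the preceding remarks. If the singular point
is a cone, then we have a flat family of cones by Lemma~\ref{l:modular}(2).
Either its special fiber or its generic fiber is a double point. By
Theorem~\ref{t:limit}, the special fiber is a double point in both cases. A
graded deformation of a hypersurface is obtained by varying its equation, and
this gives the polynomials $f_s$. Finally, $N_s$ is contractible, so the last
assertion follows from \eqref{eq:top}.
\end{proof}

\begin{prop}
\label{p:cone}
Suppose that, for all small $s\ne0$, the space $V_s$ has exactly one singular
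point $x_s$, that this point is of type $q$, and that $H_n(V_s)=0$. Then the
singular point $x_0$ of $V_0$ is a cone.
\end{prop}

\begin{proof}
The points $x_s$ form a section of $\cV\to\D$. Let $j$ be the inclusion of its
complement, and consider the complex of coherent sheaves
$\cK^\bullet=j_*\Om^\bullet_{\cV/\D}$. Its terms are flat over $\D$. We write
$\Om^{[p]}_{V_s}$ for the sheaf of $p$-forms that are holomorphic on the
smooth locus of $V_s$, and put
\[
d^{\,i}(s)=\dim H^i\big(\Om^{[\bullet]}_{V_s,x_s}\big).
\]
Let $L$ be the link of $x_0$. We identify it with the boundary of $N_s$ for
all small $s$.

\medskip\noindent\emph{Step 1. The restriction of $\cK^p$ to $V_s$ is
$\Om^{[p]}_{V_s}$.}
The section has codimension $n\ge3$, so $M^p=R^1j_*\Om^p_{\cV/\D}$ is a
coherent $\cO_\D$-module. There is an exact sequence
\[
0\to\cK^p\xrightarrow{\,s\,}\cK^p\to\Om^{[p]}_{V_0}\to
M^p\xrightarrow{\,s\,}M^p\to R^1j_*\Om^p_{V_0\setminus\{x_0\}}.
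\]
Over the punctured disk we have a family of hypersurfaces. The Koszul
resolution by $df\wedge$ and the normal sequence show that $M^p$ is there the
relative Tjurina algebra if $p=n-1$, its dual if $p=n-2$, and zero otherwise.
Hence $M^p$ has rank $h^{p,1}(V_s,x_s)$, which equals $h^{p,1}(V_0,x_0)$ by
cohomological rigidity. The sequence now shows that $\dim M^p/sM^p$ is at most
the rank of $M^p$. So $M^p$ is free at $0$, and
$\cK^p/s\cK^p=\Om^{[p]}_{V_0}$. The same argument applies to the other fibers.

\medskip\noindent\emph{Step 2. For $s\ne0$, we have $d^{\,i}(s)=0$ for
$1\le i\le n-2$, and $d^{\,n-1}(s)=d^{\,n}(s)$. The last two numbers vanish if
$a>0$.}
By Cartan's formula for the Euler field, the cohomology is computed by the
forms of weight zero. For $1\le p\le n-2$, the sheaf of K\"ahler $p$-forms has
depth at least two \cite{Gre80}. It thus agrees with $\Om^{[p]}$, which has no
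nonzero element of weight zero. Contraction with the Euler field gives an
exact sequence $0\to\Om^{[n]}\to\Om^{[n-1]}\to\Om^{[n-2]}$. So the parts of
weight zero of $\Om^{[n-1]}$ and $\Om^{[n]}$ have the same finite dimension,
which is zero if $a>0$.

\medskip\noindent\emph{Step 3. For $s\ne0$, we have}
\begin{equation}
\label{eq:index}
d^{\,n-1}(0)=d^{\,n}(0)+\dim H_{n-1}(N_s).
\end{equation}
We use the coherence theorem of Buchweitz and Greuel (\cite{BG80}; see also
\cite{vS87}). It applies to a finite complex of coherent sheaves with
$\cO_\D$-linear differentials on a Milnor representative, which agrees with
the relative de Rham complex off a critical locus that is finite over $\D$. It
states that the relative hypercohomology sheaves are coherent, and that their
stalks at $0$ are the cohomology groups of the stalk of the complex at $x_0$.
As $\cK^\bullet$ is flat, the Euler characteristic of its hypercohomology on
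the fibers is constant. By Steps~1 and~2, this reads
\[
\sum_{i=0}^n(-1)^id^{\,i}(0)=\chi(N_s).
\]

By Theorem~\ref{t:Yau}, we have $h^{p,q}(V_0,x_0)=0$ whenever $q\ge1$ and
$p+q\le n-2$. The de Rham spectral sequence of a punctured neighborhood of
$x_0$ shows that the natural map
\begin{equation}
\label{eq:edge}
H^i\big(\Om^{[\bullet]}_{V_0,x_0}\big)\to H^i(L)
\end{equation}
is bijective for $i\le n-2$ and injective for $i=n-1$. On the other hand,
$N_s$ is a Stein local complete intersection, so $H^i_c(N_s)=0$ for $i<n$, and
$H^i(N_s)\cong H^i(L)$ for $i\le n-2$. The terms of degree at most $n-2$ in
the two Euler characteristics therefore cancel. Since $H_n(N_s)=0$ by
\eqref{eq:top}, we obtain \eqref{eq:index}.

\medskip\noindent\emph{Step 4. We have $H_{n-1}(N_s)=0$, and some generator of
$\omega_{V_0,x_0}$ is an exact form.}
Let $Y$ be a log resolution of $(V_0,x_0)$, with reduced exceptional divisor
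$E$. By the theorem of van Straten and Steenbrink \cite{vSS85}, an
$(n-1)$-form on $Y\setminus E$ whose differential has at most logarithmic
poles is holomorphic on $Y$. This applies to closed forms. So the image of
\eqref{eq:edge} for $i=n-1$ lies in the piece $F^{n-1}H^{n-1}(L)$ of the Hodge
filtration. We refer to \cite{Ste83} for the mixed Hodge structure of the
link. The weights of $H^{n-1}(L)$ are at most $n-1$, and $H^n(L)$ is dual to
it by a pairing of type $(n,n)$. Thus
\[
d^{\,n-1}(0)\le\dim F^{n-1}H^{n-1}(L)\le\dim\Gr_F^0H^{n-1}(L)
=\dim F^nH^n(L).
\]
Now $F^nH^n(L)=H^0(E,\omega_E)$. By Grauert--Riemenschneider vanishing, this
is the set of classes of the logarithmic forms, that is, of the sections of
$\omega_Y(E)$. Hence $\dim F^nH^n(L)\le d^{\,n}(0)$.

Comparing with \eqref{eq:index}, we see that $H_{n-1}(N_s)=0$ and that all
these inequalities are equalities. Consequently, the map \eqref{eq:edge} is
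injective for $i=n$, and every $n$-form is the sum of a logarithmic form and
an exact form.

Let $\omega$ be a generator of $\cK^n$, and let $\omega_s$ be its restriction
to $V_s$. If $\omega_0$ is not logarithmic, then all logarithmic forms lie in
$\fm_{x_0}\omega_0$. Subtracting a suitable one from $\omega_0$, we obtain an
exact generator.

If $\omega_0$ is logarithmic, then $x_0$ is log canonical. By inversion of
adjunction \cite{Kaw07}, so is $x_s$. This gives $a\ge0$, and hence $a>0$. By
Step~2, for $s\ne0$ the complex $\Om^{[\bullet]}_{V_s}$ is a resolution of the
constant sheaf. Since $N_s$ is Stein and $H^n(N_s)=0$, the form $\omega_s$ is
exact on $N_s$. Its class in $H^n(L)$ is thus zero, and by continuity so is
the class of $\omega_0$. As \eqref{eq:edge} is injective for $i=n$, the form
$\omega_0$ is exact.

\medskip\noindent\emph{Step 5. The singularity $(V_0,x_0)$ is a cone.}
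Choose $\omega$ so that $\omega_0=d\eta$, and write
$\eta=\iota_{\xi_0}\omega_0$ for a vector field $\xi_0$. Then $\xi_0$ has
divergence $1$. By Step~1 for $p=n-1$, it extends to a vector field $\xi$ near
$x_0\in\cV$ which is tangent to the fibers.

The vector fields on a singularity $\{f=0\}$ of type $q$ are generated by the
Euler field $\theta$ and by the fields $(\de_if)\de_k-(\de_kf)\de_i$, for
$i\ne k$. The latter have positive degree, because the sum of the weights of
two distinct variables is less than $1$. So for $s\ne0$ we have
\[
\xi|_{V_s}=c(s)\,\theta+(\text{terms of positive degree}).
\]
The divergence at $x_s$ equals $a\,c(s)$, and hence $c(s)\to1/a$ as $s\to0$.

Let $I\subset\cO_{\cV,x_0}$ be the ideal of the section. The field $\xi$
preserves $I$ and its symbolic powers $I^{(k)}$. Since $\cO_{\cV,x_0}$ is
analytically irreducible, Chevalley's lemma gives an integer $k$ such that
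$I^{(k)}$ lies in the square of the maximal ideal. The module $I/I^{(k)}$ is
free of finite rank over $\cO_{\D,0}$. On its fiber at a general $s$, the
eigenvalues of $\xi$ are $c(s)$ times fixed positive rational numbers. The
eigenvalues of $a\xi_0$ on the fiber at $0$ are therefore positive rational
numbers. This fiber surjects onto the cotangent space of $V_0$ at $x_0$, so
the same holds on the cotangent space. The semisimple part of $a\xi_0$ then
defines a positive grading, and $(V_0,x_0)$ is a cone \cite{SW73}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Torelli}]
Consider a family in a chain starting from a link of $\{z^2+g=0\}$. Let
$G\subset\D$ be the set of $s$ such that $H_n(V_s)=0$ and $V_s$ has exactly
one singular point, which is of type $q$. The description of vector fields in
Step~5 shows that every positive grading of a singularity of type $q$ has the
given weights, up to a common factor. Hence Lemma~\ref{l:conical} gives the
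following statement.
\begin{itemize}
\item[$(*)$] If $s_0\in\overline G$ and the singular point of $V_{s_0}$ is a
cone, then $G$ contains a neighborhood of $s_0$.
\end{itemize}
In particular, $G$ is open.

Suppose that $0\in\overline G$. Over a small punctured disk $\D^*$ around $0$,
the critical locus is an unramified covering. Along its components the
embedding dimension is constant, and so are the Milnor and Tjurina numbers at
hypersurface points. Since $\D^*$ meets $G$, every fiber over $\D^*$ has
exactly one singular point, and this is a hypersurface whose Milnor and
Tjurina numbers agree. By Saito's theorem \cite{Sai71}, it is a cone. It
follows from $(*)$ that $G\cap\D^*$ is closed in $\D^*$, and so
$\D^*\subset G$. By Proposition~\ref{p:cone}, the singular point of $V_0$ is a
cone. Applying $(*)$ once more, we get $0\in G$.

Thus $G$ is either empty or all of $\D$. The filling of the first link is
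contractible, and its only singular point is of type $q$. By uniqueness of
fillings, we have $G=\D$ for every family of the chain. So the singularity at
the other end is of type $q$.
\end{proof}

For families whose members have a circle symmetry, no restriction on the
weights is needed.

\begin{cor}
Let $X$ be an isolated weighted homogeneous double point of dimension
$n\ge3$. Suppose that its link is joined to the link of a normal isolated
singularity $X'$ by a chain of cohomologically rigid families in which every
fiber admits a transversal CR circle action. Then $X'$ is a weighted
homogeneous double point with the same Milnor number as $X$.
\end{cor}

\begin{proof}
By \cite{LY87}, the singular points of all the fillings are cones. By
Lemma~\ref{l:conical}, the property of having exactly one singular point, this
being a double point, is open and closed in each family, and the Milnor number
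is constant.
\end{proof}

\section{Examples}

We close with two examples. The first shows that Theorems~\ref{t:Torelli}
and~\ref{t:limit} do not extend to multiplicity three. It is an instance of
the degenerations considered in \cite{Mor75}.

\begin{eg}
\label{eg:triple}
Give the variables $x_1,x_2,y_1,y_2,z$ the weights $2,2,1,1,3$. Let
$h=x_1y_1+x_2y_2$, and let $b(x,y)$ be a general polynomial of degree $6$.
Consider the threefolds
\[
X_s=\{h=sz,\ z^2=b\}\subset\C^5.
\]
By Bertini's theorem, $\{h=b=0\}\subset\C^4$ is smooth away from the origin.
So $X_s$ is an isolated complete intersection singularity for $s=0$, and hence
for all small $s$. If $s\ne0$, then $X_s$ is the hypersurface $h^2=s^2b$, of
multiplicity three. On the other hand, $X_0$ has embedding dimension five and
multiplicity four.

For a Gorenstein threefold we have $h^{0,1}=h^{3,1}=0$, and
$h^{1,1}=h^{2,1}=\tau$ by local duality. For a weighted homogeneous complete
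intersection, $\tau$ equals the Milnor number \cite{Gre80}, which depends only
on the weights and degrees. By Lemma~\ref{l:converse}, all the $X_s$ with $s$
small have the same CR class. Thus, in general, the CR class determines
neither the multiplicity nor the embedding dimension.
\end{eg}

The second example is a suspension of a well-known modular deformation of a
cusp singularity. It shows that the topological hypothesis in
Proposition~\ref{p:cone} cannot be dropped.

\begin{eg}
Consider the polynomials
\[
f_s=z^2+x_1x_2x_3+x_1^4+x_2^3+x_3^3+sx_1^3.
\]
The Tjurina number at the origin is $8$ for all small $s$, so the numbers
$h^{p,q}$ are constant. For $s\ne0$ the singularity is of type
$(\frac13,\frac13,\frac13)$. For $s=0$ its Milnor number is $9$, and it is not
a cone. This is consistent with Theorem~\ref{t:Torelli}: the jump of the
Milnor number forces $H_n(N_s)\ne0$, so by \eqref{eq:top} this degeneration
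cannot take place inside fillings with $H_n(V_s)=0$.
\end{eg}

\end{document}
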